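\documentclass[11pt,twoside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{A short proof of the cylindric RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rect}{\mathrm{Rect}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Dobner recently found a bijection from permutations avoiding $d\cdots 1(d+1)$ and $1\cdots(L+1)$ to pairs of $(d,L)$-cylindric standard Young tableaux of equal shape. We give a short, self-contained proof of his theorem, including its semistandard and oscillating forms. The main observation is that the two forbidden patterns together describe the domain of a single local bijection, which reflects $d$ numbers in $d$ intervals. As a result, the proof needs no statistic on tableaux and no facts about the classical RSK correspondence.
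\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The \emph{Robinson--Schensted (RS) correspondence} \cite{schensted} encodes a permutation by two standard Young tableaux of one shape. Knuth's generalization \cite{knuth}, the \emph{RSK correspondence}, encodes a nonnegative integer matrix by two semistandard tableaux. \emph{Cylindric tableaux}, whose rows wrap around a cylinder, take the place of ordinary tableaux for Hecke algebras at roots of unity \cite{gw} and in quantum Schubert calculus \cite{postnikov}. Answering a question of Goodman and Wenzl \cite{gw}, Dobner \cite{dobner} found the corresponding bijection for these objects.

The purpose of this paper is to give a simpler proof of his result. For permutations it reads as follows.

\begin{theorem}[Cylindric RS correspondence {\cite[Thm.~1.1]{dobner}}]\label{thm:cRS}
Let $n$, $d$ and $L$ be positive integers. An explicit bijection matches
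\begin{enumerate}
\item the permutations of $\{1,\ldots,n\}$ containing neither $d\cdots 1(d+1)$ nor $1\cdots(L+1)$ as a pattern, with
\item the pairs $(P,Q)$ of $(d,L)$-cylindric standard Young tableaux of size $n$ and equal shape.
\end{enumerate}
If $\pi$ is matched with $(P,Q)$, then $\pi^{-1}$ is matched with $(Q,P)$.
\end{theorem}

We prove the general version, for arbitrary fillings of Young diagrams (Theorem~\ref{thm:main}), and we obtain the same bijection as Dobner.

The proof in \cite{dobner} handles the two patterns separately. It first constructs a bijection for the pattern $d\cdots1(d+1)$ alone. This is done by locating the parts of a growth diagram that obey the classical RSK rule and applying the classical theorem on chains there. It then introduces a statistic on tableaux, the \emph{minimum cylindric width}. A further induction, which follows this statistic along the whole boundary of the diagram, identifies it with the length of a longest increasing chain.

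We keep $L$ fixed and handle both patterns at once. The reason this works is easiest to see for permutations. A shape on the cylinder has equally many addable and removable boxes. When negative parts are forbidden, one removable box is lost precisely if the shape fits in $d-1$ rows and $L-1$ columns. In a growth diagram in the sense of Fomin \cite{fomin}, the spare addable box is what makes room for a point of the permutation. So a point may be placed exactly where the current shape is this small. On the other hand, both patterns end with their largest letter. Avoiding them therefore means that the points southwest of any given point contain no decreasing sequence of length $d$ and no increasing sequence of length $L$. In view of Schensted's theorem on monotone subsequences, the two conditions should be the same.

The proof consists of making these two statements precise. The first becomes Lemma~\ref{lem:local}, on reflecting intervals. The second becomes Theorem~\ref{thm:chains}, which we prove directly. No earlier result is used, and the theorem on minimum cylindric width follows as a formal consequence (Corollary~\ref{cor:dRSK}).

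Several ingredients come from earlier work. The local rule is Dobner's, as is the idea of recovering an entry from a part that would otherwise become negative \cite[Lem.~6.2]{dobner}. For rook placements the rule goes back to Bloom and Saracino \cite{bs}. Elizalde \cite{elizalde} studied growth diagrams on the cylinder without entries, building on Neyman \cite{neyman}. Describing RSK by reflections in intervals, or toggles, is well established \cite{pak,hopkins}. Lemma~\ref{lem:shadow} is a version of a known property of Viennot's shadow lines \cite{viennot}; see also \cite{fw} and \cite[Sec.~4.2]{fulton}. The common last letter of the two patterns is also used in \cite[Sec.~10.1]{dobner}, where the method of Backelin, West and Xin \cite{bwx} gives a Wilf-equivalence. Our contribution is to build $L$ into the local bijection and to recognize its domain as the avoidance condition.

\subsection{Outline}
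Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:main} states the two main results. Section~\ref{sec:cor} deduces Theorem~\ref{thm:cRS} and the other correspondences from them. The main results are proved in Sections~\ref{sec:chains} and~\ref{sec:bij}.

\section{Definitions}\label{sec:def}

Throughout, $d\geq1$ and $L\geq0$ are integers. Our terminology follows \cite{dobner} and \cite{kratt}.

\subsection{Young diagrams and fillings}
We draw a Young diagram $F$ in the first quadrant, justified against both axes, and name each unit cell by its top-right corner $(x,y)$. For a lattice point $p$ of $F$, let $\Rect_p$ be the rectangle with opposite corners $(0,0)$ and $p$. The \emph{outer boundary} of $F$ runs from the $x$-axis to the $y$-axis. Its \emph{type sequence} $w$ has a $+$ for each step up and a $-$ for each step left.

A \emph{filling} gives each cell a nonnegative integer, called its \emph{entry}. A sequence of cells is a \emph{se-sequence} if each cell is strictly right of and strictly below the one before. If all their entries are nonzero, it is a \emph{se-chain}, and its length is the number of cells. A \emph{NE-chain} is a sequence of distinct cells with nonzero entries, each weakly right of and weakly above the one before. Its length is the sum of its entries.

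An \emph{occurrence of $d\cdots1(d+1)$} is a se-chain of length $d$ in some $\Rect_{(x-1,y-1)}$, followed by a cell $(x,y)$ with nonzero entry. A filling with no occurrence \emph{avoids} this pattern.

We identify a permutation $\pi$ with the filling of a square that has $1$ in the cells $(x,\pi(x))$ and $0$ elsewhere. Avoidance of $d\cdots1(d+1)$ then has its usual meaning, and NE-chains are increasing subsequences.

\subsection{Cylindric tableaux}
For $\lambda=(\lambda_1,\ldots,\lambda_d)\in\Z^d$, put
\[
|\lambda|=\lambda_1+\cdots+\lambda_d,\qquad \lambda_0=\lambda_d+L.
\]
The zero vector is written $\emptyset$. We write $\alpha\prec\beta$, or $\beta\succ\alpha$, if $\alpha,\beta\in\Z_{\geq0}^d$ and
\[
\alpha_i\leq\beta_i\leq\alpha_{i-1}\qquad(1\leq i\leq d).
\]
This is the \emph{$(d,L)$-interlacing} relation of \cite{dobner}. It forces $\alpha$ and $\beta$ to be partitions.

A \emph{$(d,L)$-cylindric semistandard Young tableau} of shape $\lambda$ and size $|\lambda|$ is a sequence $\emptyset=\lambda^{(0)}\prec\cdots\prec\lambda^{(k)}=\lambda$. The \emph{weight} of a step is the absolute difference between the sizes of its two partitions. The tableau is \emph{standard} if every step has weight $1$.

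\subsection{Oscillating tableaux}
Let $w=w_1\cdots w_r$ be a type sequence. A \emph{$(d,L)$-cylindric semistandard $w$-oscillating tableau} is a sequence $\emptyset=\lambda^{(0)},\ldots,\lambda^{(r)}=\emptyset$ in which $\lambda^{(j-1)}\prec\lambda^{(j)}$ when $w_j=+$ and $\lambda^{(j-1)}\succ\lambda^{(j)}$ when $w_j=-$.

A sequence that satisfies this condition for some $L$ satisfies it for all larger $L$. It is then called a \emph{$d$-semistandard $w$-oscillating tableau}, and the least such $L$ is its \emph{minimum cylindric width}.

\section{Main results}\label{sec:main}

\subsection{Growth diagrams}
Take any filling of $F$. Its \emph{growth diagram} has a label in $\Z^d$ at each lattice point of $F$. When discussing a cell, we write $m$ for its entry and $\kappa,\mu,\nu,\rho$ for the labels at its corners, as in Figure~\ref{fig:growth}. Points on the axes have label $\emptyset$. The other labels are determined recursively by the \emph{local rule}
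\begin{equation}\label{eq:rule}
\begin{aligned}
\rho_1-\max(\mu_1,\nu_1)&=\min(\mu_d,\nu_d)-\kappa_d+m,\\
\rho_i-\max(\mu_i,\nu_i)&=\min(\mu_{i-1},\nu_{i-1})-\kappa_{i-1}\qquad(2\leq i\leq d).
\end{aligned}
\end{equation}
If $\kappa\leq\mu$ and $\kappa\leq\nu$ coordinatewise, then the right-hand sides are nonnegative, so $\mu\leq\rho$ and $\nu\leq\rho$. By induction, every coordinate of the labels increases weakly upward and rightward.

Let $\Phi_d$ be the map that sends a filling to the sequence of labels along the outer boundary. Note that $\Phi_d$ is defined on all fillings and does not involve $L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}[shift={(-3.5,1.5)}]
\draw (0,0) rectangle (1,1);
\node at (.5,.5) {$m$};
\node[below left] at (0,0) {$\kappa$};
\node[above left] at (0,1) {$\mu$};
\node[below right] at (1,0) {$\nu$};
\node[above right] at (1,1) {$\rho$};
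\end{scope}
\draw[gray!60] (0,0) grid (4,4);
\foreach \x/\y in {1/3,2/4,3/2,4/1}
  \node at (\x-.5,\y-.5) {\Large $1$};
\foreach \x/\y in {0/0,1/0,2/0,3/0,4/0,0/1,1/1,2/1,3/1,0/2,1/2,2/2,0/3,0/4}
  \node[fill=white,inner sep=1.5pt] at (\x,\y) {\scriptsize $\emptyset$};
\foreach \x/\y/\lab in {4/1/10,3/2/10,4/2/11,1/3/10,2/3/10,3/3/11,4/3/21,1/4/10,2/4/20,3/4/21,4/4/22}
  \node[fill=white,inner sep=1.5pt] at (\x,\y) {\scriptsize $\lab$};
\end{tikzpicture}
\caption{Left: the notation for one cell. Right: the growth diagram of the permutation $3421$ for $d=2$, with zero entries omitted and $(a,b)$ written as $ab$. The permutation avoids $213$ and $123$, and the right and top sides are $(2,2)$-cylindric standard Young tableaux.}
\label{fig:growth}
\end{figure}

\subsection{Chains in growth diagrams}
The first result describes what the labels record. It requires no avoidance hypothesis.

\begin{theorem}\label{thm:chains}
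The growth diagram of any filling has the following properties.
\begin{enumerate}[(a)]
\item Let $\lambda$ be the label at $p$, and let $1\leq i\leq d$. Then $\lambda_i>0$ if and only if $\Rect_p$ contains a se-chain of length $i$.
\item If the cell $(x,y)$ has $\kappa_d=0$, then $m+\max(\mu_1,\nu_1)$ is the greatest length of a NE-chain in $\Rect_{(x,y)}$.
\end{enumerate}
\end{theorem}

\subsection{The correspondence}
The second result is the most general form of Dobner's cylindric bijection.

\begin{theorem}[Oscillating cylindric RSK correspondence {\cite[Cor.~4.1]{dobner}}]\label{thm:main}
Let $F$ be a Young diagram with type sequence $w$. Then $\Phi_d$ is a bijection from
\begin{enumerate}
\item the fillings of $F$ that avoid $d\cdots1(d+1)$ and whose NE-chains all have length at most $L$, onto
\item the $(d,L)$-cylindric semistandard $w$-oscillating tableaux.
\end{enumerate}
The sum of each row or column equals the weight of the boundary step at its end. Reflecting the filling in the line $y=x$ reverses the tableau.
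\end{theorem}

\section{Cylindric correspondences}\label{sec:cor}

Suppose that $F$ is a rectangle. An oscillating tableau on its outer boundary amounts to two $(d,L)$-cylindric semistandard Young tableaux of equal shape: $P$, read up the right side, and $Q$, read rightward along the top. Theorem~\ref{thm:main} then becomes the cylindric RSK correspondence \cite[Cor.~4.2]{dobner}. The row and column sums give the weights of $P$ and $Q$, and reflection exchanges $P$ with $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:cRS}]
Take $F$ to be the $n\times n$ square and restrict to fillings whose row and column sums all equal $1$. These fillings are the permutations, and they correspond to the pairs in which $P$ and $Q$ are standard. Reflecting the filling of $\pi$ gives the filling of $\pi^{-1}$.
\end{proof}

The results that \cite{dobner} proves on the way to Theorem~\ref{thm:main} are now consequences of it.

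\begin{corollary}[Oscillating $d$-RSK correspondence]\label{cor:dRSK}
The map $\Phi_d$ is a bijection from the fillings of $F$ that avoid $d\cdots1(d+1)$ onto the $d$-semistandard $w$-oscillating tableaux. The greatest length of a NE-chain in such a filling is the minimum cylindric width of its image.
\end{corollary}

\begin{proof}
These two sets are the increasing unions, over $L\geq0$, of the two sets in Theorem~\ref{thm:main}. The single map $\Phi_d$ is a bijection at every level $L$. Hence it is a bijection between the unions, and it preserves the first level at which an element appears.
\end{proof}

\begin{remark}
The $d$-RSK growth diagrams of \cite{dobner} are the growth diagrams in our sense in which $m\kappa_d=0$ in every cell and adjacent labels interlace for large $L$. By Theorem~\ref{thm:chains}(a), the first condition says that the filling avoids $d\cdots1(d+1)$. Section~\ref{sec:bij} shows that the second condition then holds automatically. Thus Theorem~\ref{thm:chains}(a) and Corollary~\ref{cor:dRSK} together give \cite[Thms.~3.3 and~3.6]{dobner}.
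\end{remark}

\section{Proof of Theorem \ref{thm:chains}}\label{sec:chains}

\subsection{Sources and sinks}
Let $f$ be a function on the lattice points of $\Rect_p$ that vanishes on the axes and increases weakly upward and rightward. An edge \emph{rises} if $f$ takes different values at its two ends. A cell is a \emph{source} if its top and right edges rise, and a \emph{sink} if its bottom and left edges rise. A cell may be both.

We have $f(p)>0$ if and only if $\Rect_p$ contains a source. Indeed, $f$ is positive at the top-right corner of a source, and a minimal point where $f$ is positive is such a corner.

\begin{lemma}\label{lem:shadow}
For $k\geq1$, the rectangle $\Rect_p$ contains a se-sequence of $k+1$ sources if and only if it contains a se-sequence of $k$ sinks.
\end{lemma}

\begin{proof}
If the left edge of a cell rises and its bottom edge does not, then its right edge rises, because $f$ is monotone. So rising edges propagate rightward along a row until they meet a sink. In the same way they propagate upward along a column until they meet a sink, and leftward or downward until they meet a source.

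Let $(x_0,y_0),\ldots,(x_k,y_k)$ be a se-sequence of sources, and let $1\leq j\leq k$. Follow rising edges rightward from $(x_{j-1},y_{j-1})$ and upward from $(x_j,y_j)$. If neither run meets a sink before the cell $(x_j,y_{j-1})$, then both reach that cell, which is therefore a sink. In either case there is a sink in $(x_{j-1},x_j]\times(y_j,y_{j-1}]$. These $k$ sinks form a se-sequence.

Conversely, let $(x_1,y_1),\ldots,(x_k,y_k)$ be a se-sequence of sinks. The same argument, run downward and leftward, gives a source in $[x_j,x_{j+1})\times[y_{j+1},y_j)$ for $1\leq j<k$. No edge on an axis rises, so there is also a source strictly left of $(x_1,y_1)$ in its row, and one strictly below $(x_k,y_k)$ in its column. These $k+1$ sources form a se-sequence.
\end{proof}

\subsection{se-chains}
Let $f_i$ be the $i$th coordinate of the labels, and call its sources and sinks \emph{$i$-sources} and \emph{$i$-sinks}. A cell is an $i$-source when $\rho_i>\max(\mu_i,\nu_i)$, and an $i$-sink when $\min(\mu_i,\nu_i)>\kappa_i$. By \eqref{eq:rule}, the $i$-sources are exactly the $(i-1)$-sinks for $2\leq i\leq d$. Applying Lemma~\ref{lem:shadow} $i-1$ times, we find for every $p$ and $1\leq i\leq d$ that
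\begin{equation}\label{eq:sources}
f_i(p)>0\iff\Rect_p\text{ contains a se-sequence of $i$ cells that are $1$-sources.}
\end{equation}
Also by \eqref{eq:rule}, a cell is a $1$-source if and only if it has a nonzero entry or is a $d$-sink. In particular, a se-chain of length $i$ in $\Rect_p$ forces $f_i(p)>0$.

For the converse we may take $p$ minimal with $f_i(p)>0$. Then $f_i$ vanishes at all other lattice points of $\Rect_p$, and by \eqref{eq:sources} so does $f_d$. Hence $\Rect_p$ has no $d$-sink, and the se-sequence in \eqref{eq:sources} is a se-chain. This proves (a).

\subsection{NE-chains}
Suppose that the cell $(x,y)$ has $\kappa_d=0$, so that $f_d$ vanishes on $\Rect_{(x-1,y-1)}$. Every other cell of $\Rect_{(x,y)}$ has its top-left or bottom-right corner in that smaller rectangle. In each such cell, the first line of \eqref{eq:rule} therefore reduces to
\[
\rho_1=m+\max(\mu_1,\nu_1).
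\]
Let $g(q)$ be the greatest length of a NE-chain in $\Rect_q$. Then $g$ vanishes on the axes. It also obeys this recursion in every cell, since a NE-chain cannot visit both a cell to the left of a given cell in its row and a cell below it in its column. So $f_1=g$ at all lattice points of $\Rect_{(x,y)}$ except possibly $(x,y)$. The recursion for $g$ in the cell $(x,y)$ now gives (b). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:bij}

\subsection{The local bijection}
Given $\mu,\nu\in\Z_{\geq0}^d$, call a pair $(\kappa,m)$ \emph{admissible} if
\[
m=0,\qquad\text{or}\qquad m>0,\quad\kappa_d=0,\quad m+\max(\mu_1,\nu_1)\leq L.
\]

\begin{lemma}\label{lem:local}
Fix $\mu,\nu\in\Z_{\geq0}^d$. The rule \eqref{eq:rule} is a bijection from the admissible pairs $(\kappa,m)$ with $\mu\succ\kappa\prec\nu$ onto the vectors $\rho$ with $\mu\prec\rho\succ\nu$.
\end{lemma}

\begin{proof}
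Consider the integer intervals
\[
J_i=\big[\max(\mu_i,\nu_i),\ \min(\mu_{i-1},\nu_{i-1})\big]\qquad(1\leq i\leq d)
\]
and their product $J=J_1\times\cdots\times J_d$. By the definition of $\prec$ and the convention $\lambda_0=\lambda_d+L$,
\begin{align*}
\mu\prec\rho\succ\nu&\iff(\rho_1,\ldots,\rho_d)\in J,\\
\mu\succ\kappa\prec\nu&\iff(\kappa_0,\ldots,\kappa_{d-1})\in J\ \text{ and }\ \kappa_0\geq L.
\end{align*}
Send $(\kappa,m)$ to $t=(\kappa_0-m,\kappa_1,\ldots,\kappa_{d-1})$. The pairs with $m=0$ give each point of $J$ with $t_1\geq L$ exactly once. The admissible pairs with $m>0$ are those with $\kappa_0=L$ and $\max(\mu_1,\nu_1)\leq L-m<L$. Since the right end of $J_1$ is at least $L$, they give each point of $J$ with $t_1<L$ exactly once. Thus $(\kappa,m)\mapsto t$ is a bijection onto $J$.

Finally, \eqref{eq:rule} says that $\rho_i+t_i$ is the sum of the two ends of $J_i$, for every $i$. So $t\mapsto\rho$ reflects each interval $J_i$, and it is a bijection of $J$.
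\end{proof}

\subsection{Proof of the theorem}
Call a growth diagram \emph{admissible} if $(\kappa,m)$ is admissible in every cell.

\subsubsection{Fillings}
Consider a cell with $m>0$. By Theorem~\ref{thm:chains}(a), it has $\kappa_d>0$ exactly when it is the last cell of an occurrence of $d\cdots1(d+1)$. If instead $\kappa_d=0$, then by Theorem~\ref{thm:chains}(b) it has $m+\max(\mu_1,\nu_1)>L$ exactly when it is the last cell of a NE-chain longer than $L$. Hence the fillings in (1) are precisely those whose growth diagrams are admissible.

\subsubsection{Tableaux}
In an admissible diagram, the relation $\prec$ holds along every edge, directed upward or rightward. Indeed, it holds on the axes, and Lemma~\ref{lem:local} carries it from the bottom and left edges of a cell to the top and right edges. So the outer boundary carries a tableau in (2).

Conversely, write a tableau from (2) along the outer boundary, and visit the cells $(x,y)$ in order of decreasing $x+y$. When a cell is reached, its labels $\mu\prec\rho\succ\nu$ are already known. Lemma~\ref{lem:local} supplies exactly one admissible pair $(\kappa,m)$ that satisfies \eqref{eq:rule} and $\mu\succ\kappa\prec\nu$. This labels each lattice point off the outer boundary once. Along each axis the labels are nonnegative and increase weakly up to $\emptyset$, so they all equal $\emptyset$. We have built an admissible growth diagram with the given boundary. By the previous paragraph every choice was forced, so this diagram is unique. Therefore $\Phi_d$ is a bijection from (1) onto (2).

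\subsubsection{Weights and reflection}
Adding the $d$ equations in \eqref{eq:rule} gives $|\rho|-|\nu|=|\mu|-|\kappa|+m$. Summing this along a row shows that the row sum is the weight of the step at its end, and columns are treated in the same way. The rule is symmetric in $\mu$ and $\nu$. So reflecting a filling reflects its growth diagram, which reverses the sequence on the outer boundary. \qed

\end{document}
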